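# Convex projective cusps via second differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Long and Tillmann proved that a maximal rank cusp of a properly convex projective manifold is projectively equivalent to a hyperbolic cusp. We give a short proof that uses second differences of one convex function. It needs neither the Margulis lemma nor the theory of nilpotent, Lie or algebraic groups. We then give an elementary proof of their Margulis theorem, with explicit constants and including its finite volume and closed cases.

## 1. Statements and earlier proofs

Let $\Omega\subset\mathbb{RP}^n$, $n\ge2$, be a properly convex open set and $C\subset\mathbb R^{n+1}$ an open convex cone over it. Let $\mathrm{SL}(\Omega)$ be the group of matrices of determinant $\pm1$ preserving $C$. An element is *hyperbolic* if it has an eigenvalue of modulus different from $1$. The Hilbert metric $d_\Omega$ is the logarithm of the cross-ratio, and volume is its Hausdorff measure.

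We use only the following features of the definition of a cusp in [CLT, §5]. Its holonomy $\Gamma\le \mathrm{SL}(\Omega)$ is discrete and has no hyperbolic elements. It fixes a point $p\in\partial\Omega$ and a supporting hyperplane $H$ at $p$. The boundary of the cusp lifts to a $\Gamma$-invariant hypersurface $S\subset\Omega$ that meets each line through $p$ at most once. The cusp has *maximal rank* if $S/\Gamma$ is compact. Two cusps are *projectively equivalent* if their holonomies are conjugate.

**Theorem A** (cf. [CLT, Theorem 0.5]). *A maximal rank cusp in a properly convex projective manifold or orbifold is projectively equivalent to a hyperbolic cusp of the same dimension.*

*More generally, let $\Gamma\le\mathrm{SL}(\Omega)$ be any group without hyperbolic elements that fixes $p$ and $H$. Suppose it acts cocompactly on the set of lines through $p$ that meet $\Omega$. Then $\Gamma$ is conjugate into the stabilizer of a nonzero isotropic vector in $\mathrm O(n,1)$.*

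**Theorem B** (cf. [CLT, Theorem 0.1]). *Put $m=33^{(n+1)^2}$ and $\mu=(\log 2)/m$. Let $\Gamma\le\mathrm{SL}(\Omega)$ be discrete, let $x\in\Omega$, and let $\Lambda$ be generated by the $\gamma\in\Gamma$ with $d_\Omega(x,\gamma x)<\mu$.*

1. *$\Lambda$ has a nilpotent subgroup $N$ of index at most $m$.*
2. *If $\Omega/\Gamma$ is a strictly convex manifold of finite volume, then $N$ is abelian. If it is also closed, then $N$ is trivial or infinite cyclic.*

For a manifold, $\Lambda$ is the subgroup of the fundamental group generated by the loops of length less than $\mu$ based at the image of $x$.

### Earlier proofs

The proof of Theorem A in [CLT] first uses the Margulis lemma to show that $\Gamma$ is virtually nilpotent. Selberg's lemma, the Mal'cev completion and superrigidity then make a finite index subgroup a lattice in a nilpotent Lie group. This Lie group is shown to act simply transitively on the punctured boundary of a new domain, and to be unipotent. An induction on dimension shows that the new domain is an ellipsoid, and a Zariski density argument returns to $\Gamma$.

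Crampon and Marquis [CM2, §7] treat strictly convex domains with $C^1$ boundary. They also pass to a unipotent group and induct on dimension, and they finish with Socié-Méthou's characterization of ellipsoids [SM]. These are the two proofs cited in the recent work [F], and I know of no simpler one. The wider class of generalized cusps is classified in [BCL].

Theorem B(1) was proved independently in [CLT] and [CM1], after Choi's work on surfaces [Ch]. Both proofs use Benzécri's compactness theorem and give no explicit constants. As noted in [CM1], virtual nilpotence also follows from the much deeper results of [BGT]. In [CLT], part (2) depends on Theorem A and the thick-thin decomposition.

### What is new

The contribution is the proofs, together with the explicit constants and the removal of discreteness from Theorem A. That theorem is a direct translation of the following statement. Write $L_g$ for the linear part of an affine map $g$.

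**Theorem C.** *Let $U\subset\mathbb R^d$ be nonempty, open and convex. Let $f:U\to\mathbb R$ be convex and not affine on any complete line. Let $G$ be a group of affine automorphisms of $U$ such that:*

- *$U=GD$ for some compact $D\subset U$;*
- *for each $g\in G$, the function $f\circ g-f$ is affine and all eigenvalues of $L_g$ have modulus $1$.*

*Then $U=\mathbb R^d$, and there is a quadratic polynomial $Q$, with positive definite quadratic part, such that $f-Q$ is $G$-invariant.*

Sections 2 and 3 contain the whole proof of Theorem A. There is no induction on dimension and no passage to a subgroup. Section 4 proves Theorem B(1), replacing Benzécri's theorem by an identity for operator norms. Section 5 proves Theorem B(2) and also recovers the characterization of ellipsoids in [CLT, Theorem 0.6]. The other results of [CLT] are not treated.

No result of the papers above is used. Besides elementary convexity, basic properties of the Hilbert metric, invariance of domain and averaging over compact groups, we use two textbook facts.

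- **(N)** An algebra $J$ consisting of nilpotent matrices satisfies $J^k=0$ for some $k$. This is due to Wedderburn, and also follows from Engel's theorem.
- **(PF)** A linear map preserving $\overline C$ has an eigenvector in $\overline C$ whose eigenvalue is its spectral radius [Bi]. This is used only in §5.

Theorem C is related to Cheng and Yau's work on compact Hessian manifolds [CY]. Second differences, and the conclusion "quadratic plus periodic", appear in the work of Caffarelli and Li [CL]. Those papers concern the Monge–Ampère equation, which plays no role here.

*Remark on the definition.* In [CLT], cusp groups are introduced as infinite discrete groups preserving an algebraic horosphere. Proposition 5.1 there identifies them with those having no hyperbolic elements, and the proofs use this second condition. It has to be taken as the definition. For example, $(x,z)\mapsto(ex,z-1)$ preserves the domain $\{x>0,\ z>-\log x\}$ and all its horospheres $z+\log x=t$. But its eigenvalues are $e,1,1$, so it is not conjugate into $\mathrm{PO}(2,1)$.

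## 2. Proof of Theorem C

The main point is Step 3, which shows that the linear parts are bounded.

### Step 1. The domain is all of $\mathbb R^d$

Suppose not. Divide $U$ by the subspace of directions of the lines it contains. The quotient $U'$ is open and convex, contains no line, and has a boundary point, which we take as origin. The group $G$ acts cocompactly on $U'$. By the eigenvalue hypothesis it preserves Lebesgue measure.

For $x\in U'$, the set $B(x)=\{v:x\pm v\in U'\}$ is symmetric and convex and contains no line, so it is bounded. Its volume is $G$-invariant and is bounded away from $0$ on compact subsets of $U'$, hence on all of $U'$.

Fix $x\in U'$ and a linear form $\ell$ positive on $U'$, and let $0<s<1$. Averaging $sx\pm v$ with $(1-s)x$ shows that $B(sx)\subset 2B(x/2)$. Also $|\ell|<s\ell(x)$ on $B(sx)$. So $\operatorname{vol}B(sx)\to0$ as $s\to0$, a contradiction.

### Step 2. Second differences define norms

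Subtract an affine function from $f$ so that $f\ge0=f(0)$. Put
$$\Delta(x,v)=f(x+v)+f(x-v)-2f(x).$$
This function is nonnegative, and it is even and convex in $v$. For $g\in G$, integers $k\ge1$ and $0<\lambda<1$ we have
$$\Delta(gx,L_gv)=\Delta(x,v),\tag{1}$$
$$\Delta(x,kv)=\sum_{|j|<k}(k-|j|)\,\Delta(x+jv,v),\tag{2}$$
$$\Delta(x,\lambda v)\le\lambda\,\Delta(y,v)+c.\tag{3}$$
Identity (1) holds because $f\circ g-f$ is affine. The sum in (2) telescopes, and its weights add up to $k^2$. In (3), the constant $c$ depends only on $\lambda$ and on a bounded set containing $x$ and $y$. To prove (3), apply convexity to
$$x\pm\lambda v=\lambda(y\pm v)+(1-\lambda)\,\frac{x-\lambda y}{1-\lambda}.$$

For $t>0$, the symmetric convex set $\{v:\Delta(x,v)\le t\}$ is bounded. Otherwise it would contain a line $\mathbb Rv$. On this line $\Delta(x,\cdot)$ would be bounded and convex, hence zero, and $f$ would be affine on $x+\mathbb Rv$.

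So this set is the unit ball of a norm $|\cdot|_{x,t}$. Let $\|\cdot\|_{x,t}$ be the corresponding operator norm. Plain $|\cdot|$ denotes a fixed Euclidean norm.

By (3), $\lambda|v|_{x,t}\le|v|_{y,t}$ as soon as $\lambda t+c\le t$. Therefore
$$|v|_{x,t}\big/|v|_{y,t}\longrightarrow1\qquad(t\to\infty),\tag{4}$$
uniformly for $v\ne0$ and for $x,y$ in a bounded set. By (1), $L_g$ is an isometry from $|\cdot|_{x,t}$ to $|\cdot|_{gx,t}$. Hence $\|L_g\|_{0,t}\to1$ for each $g$.

### Step 3. The linear parts are bounded

Let $A$ be the matrix algebra spanned by the $L_g$. Then
$$\nu(T)=\limsup_{t\to\infty}\|T\|_{0,t}$$
is a finite submultiplicative seminorm on $A$, and $\nu(L_g)=1$. Its kernel $J$ is a two-sided ideal, and the $L_g$ are bounded in $A/J$. So it suffices to prove that $J=0$.

Suppose $J\neq0$. Its elements have spectral radius $0$, so by (N) it has a last nonzero power. Take $T\ne0$ in that power, so that $JT=TJ=0$. Then $L_gTL_h$ depends only on the classes of $L_g$ and $L_h$ in $A/J$, and does so bilinearly. Thus
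$$\{L_gTL_h: g,h\in G\}\ \text{ is a bounded subset of }J.\tag{5}$$
Since $J$ is finite dimensional, $\|\cdot\|_{0,t}\to0$ uniformly on this set. For $y\in D$ we have $\|T\|_{gy,t}=\|L_g^{-1}TL_g\|_{y,t}$. With (4) this gives
$$\sup_{x\in\mathbb R^d}\|T\|_{x,t}\longrightarrow0\qquad(t\to\infty).\tag{6}$$
We contradict (6) by two quadratic growth estimates.

Let $\xi$ be a nonzero row of $T$, viewed as a linear form, so that $|\xi(v)|\le|Tv|$. By (5), the form $\xi$ and the vectors of $\operatorname{im}T$ have bounded $G$-orbits. In a finite dimensional representation, the vectors with bounded orbit form an invariant subspace on which the group is bounded. Applying this bound to inverses gives $\kappa>0$ such that
$$|L_gw|\ge\kappa|w|\quad\text{and}\quad|\xi\circ L_g|\ge\kappa\qquad(g\in G,\ w\in\operatorname{im}T).$$
It follows that there are constants $R,b>0$ such that, for every $x\in\mathbb R^d$:

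- **(a)** $\Delta(x,w)\ge1$ for all $w\in\operatorname{im}T$ with $|w|\ge R$;
- **(b)** $\Delta(x,v)\le b$ for some $v$ with $\xi(v)=1$.

Indeed, write $x=gy$ with $y\in D$. For (a), we have $\Delta(x,w)=\Delta(y,L_g^{-1}w)$, and (3) shows that $\Delta(y,u)\to\infty$ as $|u|\to\infty$, uniformly in $y\in D$. For (b), choose $u$ with $\xi(L_gu)=1$ and $|u|\le1/\kappa$, and take $v=L_gu$. Then $\Delta(x,v)=\Delta(y,u)$ is bounded.

For integers $k$ put $\varphi(k)=\inf\{f(x):\xi(x)=k\}\ge0$. By (b),
$$\varphi(k+1)+\varphi(k-1)\le2\varphi(k)+b,$$
so $\varphi(k)=O(k^2)$. Hence there are an integer $M\geq1$ and points $x_k$, $k\ge1$, with $\xi(x_k)=k$ and $f(2x_k)\le t_k:=(Mk)^2$. In particular
$$\Delta(x_k,x_k)\le f(2x_k)\le t_k.$$
On the other hand, $w=(R/k)Tx_k$ has $|w|\ge R$. So (a) and (2) give
$$\Delta(x_k,MR\,Tx_k)=\Delta(x_k,Mk\,w)\ge t_k.$$
Thus in the norm $|\cdot|_{x_k,t_k}$, the vector $x_k$ has length at most $1$ and $MR\,Tx_k$ has length at least $1$. So $\|T\|_{x_k,t_k}\ge1/(MR)$ for all $k$, contradicting (6). Hence $J=0$.

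### Step 4. Averaging produces $Q$

By Step 3 we may choose the Euclidean norm so that $G$ acts by isometries. By (1) and cocompactness, $\Delta(x,v)$ is then bounded for $x\in\mathbb R^d$ and $|v|\le1$. So (2) gives
$$0\le f(x)\le\Delta(0,x)=O(1+|x|^2).$$

Let $\rho$ be a smooth, compactly supported, radial probability density. For $r\ge1$ put
$$f_r(x)=\int f(x+ry)\,\rho(y)\,dy=\int f(ry)\,\rho(y-x/r)\,dy.$$
Radial averaging commutes with isometries and fixes affine functions. Therefore $f_r\circ g-f_r=f\circ g-f$.

Differentiating the second integral shows that the third derivatives of $f_r$ are $O(r^2\cdot r^{-3})$ on $|x|\le r$. So if $Q_r$ is the second order Taylor polynomial of $f_r$ at $0$, then $f_r-Q_r\to0$ pointwise. Consequently
$$f(gx)-f(x)=\lim_{r\to\infty}\big(Q_r(gx)-Q_r(x)\big)\qquad(g\in G,\ x\in\mathbb R^d).$$
The functions $(g,x)\mapsto Q(gx)-Q(x)$ with $\deg Q\le2$ form a finite dimensional vector space, which is closed under pointwise limits. So one such $Q$ satisfies $f\circ g-f=Q\circ g-Q$ for all $g$.

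Thus $f-Q$ is invariant, and hence bounded. The quadratic part $q$ of $Q$ satisfies $2q(v)=\Delta(0,v)+O(1)$, which tends to infinity with $|v|$. So $q$ is positive definite. ∎

Since $Q\circ g-Q$ is affine, $G$ acts by isometries of $q$.

## 3. Proof of Theorem A

We use the parabolic coordinates of [CLT, §3]. Let $\Gamma$ fix $p$ and $H$ and have no hyperbolic elements. Represent $p$ by a vector of $\overline C$, and $H$ by a linear form $h$ positive on $C$. Each element of $\Gamma$ multiplies these by positive numbers of modulus $1$, so it fixes both.

Identify $\Omega$ with $C\cap\{h=1\}$. Choose affine coordinates $(x,z)\in\mathbb R^{n-1}\times\mathbb R$ on $\{h=1\}$ in which $p$ is the unit vector in the $z$-direction. The set $\Omega$ contains no line, and $\Omega+tp\subset\Omega$ for $t\ge0$. Hence
$$\Omega=\{(x,z):x\in U,\ z>f(x)\},$$
where $U$ is open and convex, and $f$ is convex and not affine on any complete line. The set $U$ parametrizes the lines through $p$ that meet $\Omega$. We call these lines *vertical*.

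Each $\gamma\in\Gamma$ has the form $(x,z)\mapsto(gx,z+a(x))$ with $g$ and $a$ affine. The eigenvalues of $L_g$ are among those of $\gamma$. Since $\gamma\Omega=\Omega$, we have $f\circ g-f=a$. In other words, the *height* $z-f(x)$ is $\Gamma$-invariant. Each level set of the height in $\Omega$, a *horosphere*, projects homeomorphically and equivariantly onto $U$.

**If $\Gamma$ is the holonomy of a maximal rank cusp, it is cocompact on $U$.** The hypersurface $S$ projects injectively to $U$, so its image is open by invariance of domain. The image is also the union of the $\Gamma$-translates of a compact set. The discrete group $\Gamma$ acts properly on $\Omega$, hence on a horosphere and on $U$. So the image is closed, and it equals $U$.

**If $\Gamma$ is cocompact on $U$, it preserves a paraboloid.** By Theorem C, $U=\mathbb R^{n-1}$ and the polynomial $Q(x)-z$ is $\Gamma$-invariant. Absorb the affine part of $Q$ into $z$ and homogenize. Then $\Gamma$ preserves the quadratic form
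$$q(x)-zh$$
of signature $(n,1)$, and it fixes the isotropic vector $p$. So $\Gamma$ acts on the hyperbolic space $\{z>q(x)\}$, preserving each horosphere centred at $p$ and acting cocompactly on it. When $\Gamma$ is discrete, it is therefore the holonomy of a hyperbolic cusp of dimension $n$. ∎

## 4. Proof of Theorem B(1)

Write $u\le v$ if $v-u\in\overline C$. Each $x\in C$ defines a norm on $\mathbb R^{n+1}$,
$$|v|_x=\min\{\lambda\ge0:-\lambda x\le v\le\lambda x\}.$$
The standard order formula for the Hilbert metric [Bu] reads $d_\Omega(x,y)=\log(|y|_x\,|x|_y)$.

An element $g\in\mathrm{SL}(\Omega)$ preserves the order, so its operator norm is $\|g\|_x=|gx|_x$. Also $|x|_{gx}=|g^{-1}x|_x$. Hence
$$d_\Omega(x,gx)=\log\|g\|_x+\log\|g^{-1}\|_x.\tag{7}$$
Both terms are nonnegative because $|\det g|=1$. So each is at most $d_\Omega(x,gx)$.

We now run Zassenhaus's commutator estimate [Z] and the usual coset count [T, §4.1] in the norm $\|\cdot\|=\|\cdot\|_x$. Let
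$$X=\{g\in\Lambda:\|g-1\|\le1/4\},\qquad N=\langle X\rangle.$$

**$N$ is nilpotent.** For $g,h\in X$ we have $\|g^{-1}\|,\|h^{-1}\|\le4/3$, and
$$[g,h]-1=\big((g-1)(h-1)-(h-1)(g-1)\big)g^{-1}h^{-1}.$$
So $\|[g,h]-1\|\le\frac89\|h-1\|$. By discreteness, there is $c$ such that all iterated commutators $[g_1,[g_2,\dots,g_c]\cdots]$ of elements of $X$ are trivial. Since $X$ generates $N$, induction on $j$ shows that those of length $c-j$ lie in the $j$-th term of the upper central series of $N$. Taking $j=c-1$ shows that $N$ is nilpotent.

**$N$ has index at most $m$.** The number of cosets $gN$ represented by words of length at most $k$ in the given generators of $\Lambda$ increases strictly with $k$ until all cosets are reached. So if the index exceeds $m$, there are words $g_0,\dots,g_m$ of length at most $m$ in distinct cosets. By (7), $\|g_i^{\pm1}\|\le e^{m\mu}=2$. For $i\ne j$,
$$1/4<\|g_i^{-1}g_j-1\|\le2\|g_j-g_i\|.$$
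Thus the ball of radius $33/16$ in the space of matrices contains $m+1$ disjoint balls of radius $1/16$. Comparing volumes gives $m+1\le33^{(n+1)^2}=m$, a contradiction. ∎

## 5. Ellipsoids and finite volume

### 5.1. The invariant hyperplane is automatic

The next lemma is a form of [CLT, Theorem 4.1]. The use of the trace form goes back to Burnside.

**Lemma 1.** *Let a linear group $\Gamma$ preserve a nonzero closed convex cone $K$ containing no line. If all eigenvalues of all its elements have modulus $1$, then $\Gamma$ fixes a nonzero vector of $K$.*

*Proof.* Restrict to a minimal invariant subspace $V$ meeting $K\setminus\{0\}$, and replace $K$ by $K\cap V$. Then $K$ spans $V$. Let $A\subset\operatorname{End}V$ be the span of $\Gamma$, and let
$$J=\{T\in A:\operatorname{tr}(TT')=0\text{ for all }T'\in A\}.$$
This is an ideal of nilpotent matrices. By (N), $JV$ is a proper invariant subspace.

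If $\Gamma$ were unbounded on $V$, some sequence $\gamma_k/\|\gamma_k\|$ with $\|\gamma_k\|\to\infty$ would converge to some $T\ne0$. Traces are bounded on $\Gamma$, so $T\in J$. Then $\{0\}\ne TK\subset K\cap JV$, contradicting minimality. So $\Gamma$ is bounded on $V$. Average a nonzero vector of $K$ over its closure. ∎

Apply this to the cone of linear forms that are nonnegative on $C$ and vanish at $p$. It shows that a subgroup of $\mathrm{SL}(\Omega)$ that fixes $p$ and has no hyperbolic elements also preserves a supporting hyperplane at $p$.

**Corollary.** *If a subgroup $W\le\mathrm{SL}(\Omega)$ fixes $p\in\partial\Omega$ and acts simply transitively on $\partial\Omega\setminus\{p\}$, then $\Omega$ is an ellipsoid.*

*Proof.* By (PF), applied to an element and its inverse, a hyperbolic element fixes two points of $\overline\Omega$. By (7), neither lies in $\Omega$. So $W$ has no hyperbolic elements, and §3 applies. Since $W$ is transitive on $U$, the function $f-Q$ is constant. ∎

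This is the nontrivial direction of [CLT, Theorem 0.6], without assuming nilpotence or strict convexity.

### 5.2. Standard facts about the Hilbert metric

**Lemma 2.**

1. *If $\gamma\in\mathrm{SL}(\Omega)$ is not hyperbolic, then $\inf_x d_\Omega(x,\gamma x)=0$.*
2. *If such a $\gamma$ fixes $p\in\partial\Omega$, then $d_\Omega(x,\gamma x)$ does not increase as $x$ moves straight towards $p$.*
3. *If $\Omega$ is strictly convex, $y_k\to a\in\partial\Omega$ and $d_\Omega(y_k,y_k')$ is bounded, then $y_k'\to a$.*
4. *For each $r>0$, the volumes of balls of radius $r$ have a positive lower bound.*

*Proof.* (1) The powers of $\gamma$ grow at most polynomially. So for $x_0\in C$ and $\tau>0$, the sum $x=\sum_{k\in\mathbb Z}e^{-\tau|k|}\gamma^kx_0$ converges in $C$. It satisfies $\gamma^{\pm1}x\le e^\tau x$, and (7) gives $d_\Omega(x,\gamma x)\le2\tau$.

(2) The vector $p$ is fixed. If $\gamma x\le\lambda x$ with $\lambda\ge1$, then $\gamma(x+tp)\le\lambda(x+tp)$ for $t\ge0$. The same holds for $\gamma^{-1}$. Now use (7).

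For (3) and (4), identify $\Omega$ with $C\cap\{\psi=1\}$, where $\psi$ is a linear form positive on $\overline C\setminus\{0\}$. Applying $\psi$ shows that $|y'|_y\ge1$ for $y,y'\in\Omega$. Hence
$$e^{-\delta}y\le y'\le e^{\delta}y,\qquad\delta=d_\Omega(y,y').\tag{8}$$

(3) By (8), any limit point $a'$ of $(y_k')$ satisfies $a'\le ca$ for some $c$. Since $a$ spans an extreme ray of $\overline C$, we get $a'=a$.

(4) Choose $0<s<1$ with $\log\frac{1+s}{1-s}<r$. The Hilbert ball of radius $r$ about $x$ contains $B=\{y:\psi(y)=1,\ |y-x|_x\le s\}$. For $y,y'\in B$, (8) gives $y'-y\le(1-e^{-\delta})y'\le2\delta x$. By symmetry, $|y-y'|_x\le2d_\Omega(y,y')$. So the volume of $B$ is at least $2^{-n}$ times the Hausdorff measure of an $s$-ball in an $n$-dimensional normed space. Comparison with Lebesgue measure bounds the latter below by $c_ns^n$. ∎

From now on $\Omega$ is strictly convex and $\Omega/\Gamma$ is a manifold. Thus $\Gamma$ acts freely and is torsion-free. For $\gamma\in\Gamma\setminus\{1\}$, let $\operatorname{Fix}\gamma\subset\partial\Omega$ be its fixed set in $\overline\Omega$. Call $\gamma$ *parabolic* if it is not hyperbolic.

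**Lemma 3.** *The set $\operatorname{Fix}\gamma$ has two points if $\gamma$ is hyperbolic and one if $\gamma$ is parabolic. All nontrivial elements of a virtually nilpotent subgroup of $\Gamma$ have the same fixed set.*

*Proof.* By (PF), $\operatorname{Fix}\gamma$ is nonempty, and it has at least two points if $\gamma$ is hyperbolic. Conversely, suppose $\gamma$ fixes $a\ne b$. The open segment $(a,b)$ lies in $\Omega$, and $\gamma$ translates it nontrivially. So the positive eigenvalues at $a$ and $b$ differ, and $\gamma$ is hyperbolic. Orbits on the segment tend to $a$ and $b$ in the two time directions. By Lemma 2(3) all orbits in $\Omega$ do so, which determines $\{a,b\}$. This proves the first assertion.

It follows that $\operatorname{Fix}\gamma^k=\operatorname{Fix}\gamma$ for $k\ne0$. If $\delta\ne1$ commutes with $\gamma$, it permutes $\operatorname{Fix}\gamma$. So $\operatorname{Fix}\gamma\subset\operatorname{Fix}\delta^2=\operatorname{Fix}\delta$, and equality holds by symmetry. In a nontrivial virtually nilpotent subgroup, choose a nontrivial central element of a nilpotent subgroup of finite index. Every nontrivial element has a nontrivial power commuting with it. ∎

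### 5.3. Finite volume forces maximal rank

The next proof uses the familiar packing argument from the thick-thin decomposition, without constructing the decomposition.

**Proposition 4.** *Suppose $\Omega/\Gamma$ has finite volume and $p$ is fixed by a parabolic $\gamma_0\in\Gamma$. Then the stabilizer $P$ of $p$ in $\Gamma$ has no hyperbolic elements and is cocompact on the set $U$ of vertical lines.*

*Proof.* Suppose $\delta\in P$ is hyperbolic, and take $y$ on the segment between its fixed points. We may assume that $\delta$ moves $y$ towards $p$. By Lemma 2(2), the elements $\delta^{-k}\gamma_0\delta^k$, $k\ge0$, move $y$ a bounded distance. By properness two of them coincide. So $\gamma_0$ commutes with a nontrivial power of $\delta$, contradicting Lemma 3.

Thus $P$ has no hyperbolic elements. By Lemma 1 we may use the coordinates of §3. Put
$$\sigma(y)=\min_{\gamma\in P\setminus\{1\}}d_\Omega(y,\gamma y),\qquad\varepsilon=\mu/2,\qquad\Sigma=\{\sigma=\varepsilon\}.$$
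The function $\sigma$ is continuous and $P$-invariant. By Lemma 2(2) it does not increase as $y$ moves upwards. The proposition follows from two claims.

*Claim 1: $\Sigma\subset PK$ for some compact $K\subset\Omega$.*

Let $y,y'\in\Sigma$ and $\delta\in\Gamma$ satisfy $d_\Omega(y,\delta y')<\varepsilon/2$. Choose $\gamma,\gamma'\in P\setminus\{1\}$ realizing $\sigma(y)$ and $\sigma(y')$. Both $\gamma$ and $\delta\gamma'\delta^{-1}$ move $y$ less than $\mu$. By Theorem B(1) and Lemma 3 they have the same fixed point, so $\delta\in P$.

Now take points of $\Sigma$ whose $P$-orbits are pairwise at least $\varepsilon/2$ apart. By the preceding paragraph, and because $\sigma=\varepsilon$ at these points, the open balls of radius $\varepsilon/4$ about them embed disjointly in $\Omega/\Gamma$. By Lemma 2(4) their number is bounded. Take a maximal such family, and let $K$ be the union of the closed balls of radius $\varepsilon/2$ about its points.

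*Claim 2: every vertical line meets $\Sigma$.*

By Claim 1, the height is bounded on $\Sigma$ by some $t_1>0$. The connected region of height greater than $t_1$ misses $\Sigma$. By Lemma 2(1) and (2), it contains a point where $\sigma<\varepsilon$. So $\sigma<\varepsilon$ throughout this region, which meets every vertical line.

If a vertical line missed $\Sigma$, we would therefore have $\sigma<\varepsilon$ on its whole intersection with $\Omega$. The sets $\{\gamma\in P\setminus\{1\}:d_\Omega(y,\gamma y)\le\varepsilon\}$ are then finite and nonempty, and they shrink as $y$ descends the line. So some $\gamma$ belongs to all of them. By Lemma 2(3), $\gamma$ fixes the lower endpoint of the line as well as $p$. This is impossible for a parabolic. ∎

### 5.4. Proof of Theorem B(2)

Let $N$ be any nontrivial nilpotent subgroup of $\Gamma$. By Lemma 3 its nontrivial elements have a common fixed set.

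If this set has two points, $N$ acts freely and properly by translations on the segment between them. So $N$ is infinite cyclic. A closed manifold has positive injectivity radius, so by Lemma 2(1) its holonomy has no parabolics. This settles the closed case.

Otherwise $N$ lies in the stabilizer of a parabolic fixed point. By Proposition 4 and Theorem C, it acts on $U=\mathbb R^{n-1}$ by Euclidean isometries. The action is free, because $U$ is equivariantly a horosphere.

Suppose $N$ is not abelian. Then $[N,N]$ contains a nontrivial central element $\zeta$ of $N$. Let
$$\tau=\lim_{k\to\infty}\zeta^k(0)/k,$$
which is the orthogonal projection of $\zeta(0)$ onto $\ker(L_\zeta-1)$. Since $\zeta$ has no fixed point, $\tau\ne0$. Since $\zeta$ is central, $L_g\tau=\tau$ for all $g\in N$. Hence $g\mapsto\langle g(0),\tau\rangle$ is a homomorphism $N\to\mathbb R$. Its value at $\zeta\in[N,N]$ is $|\tau|^2\ne0$, a contradiction. So $N$ is abelian. ∎

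## References

- [BCL] S. Ballas, D. Cooper, A. Leitner, *Generalized cusps in real projective manifolds: classification*, J. Topol. 13 (2020); arXiv:1710.03132.
- [Bi] G. Birkhoff, *Linear transformations with invariant cones*, Amer. Math. Monthly 74 (1967).
- [BGT] E. Breuillard, B. Green, T. Tao, *The structure of approximate groups*, Publ. Math. IHÉS 116 (2012).
- [Bu] P. J. Bushell, *Hilbert's metric and positive contraction mappings in a Banach space*, Arch. Rational Mech. Anal. 52 (1973).
- [CL] L. Caffarelli, Y. Y. Li, *A Liouville theorem for solutions of the Monge–Ampère equation with periodic data*, Ann. Inst. H. Poincaré Anal. Non Linéaire 21 (2004).
- [CY] S.-Y. Cheng, S.-T. Yau, *The real Monge–Ampère equation and affine flat structures*, Proc. 1980 Beijing Symposium on Differential Geometry and Differential Equations, 1982.
- [Ch] S. Choi, *The Margulis lemma and the thick and thin decomposition for convex real projective surfaces*, Adv. Math. 122 (1996).
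- [CLT] D. Cooper, D. Long, S. Tillmann, *On convex projective manifolds and cusps*, Adv. Math. 277 (2015). Numbering follows arXiv:1109.0585.
- [CM1] M. Crampon, L. Marquis, *Un lemme de Kazhdan–Margulis–Zassenhaus pour les géométries de Hilbert*, Ann. Math. Blaise Pascal 20 (2013), 363–376.
- [CM2] M. Crampon, L. Marquis, *Finitude géométrique en géométrie de Hilbert*, Ann. Inst. Fourier 64 (2014), 2299–2377; arXiv:1202.5442 includes an erratum by P.-L. Blayac and L. Marquis.
- [F] B. Fléchelles, *On cusp holonomies in strictly convex projective geometry*, arXiv:2512.00197.
- [SM] É. Socié-Méthou, *Caractérisation des ellipsoïdes par leurs groupes d'automorphismes*, Ann. Sci. École Norm. Sup. 35 (2002).
- [T] W. Thurston, *Three-Dimensional Geometry and Topology*, Vol. 1, Princeton University Press, 1997.
- [Z] H. Zassenhaus, *Beweis eines Satzes über diskrete Gruppen*, Abh. Math. Sem. Univ. Hamburg 12 (1938).
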